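\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DEF}{\textbf}

\begin{document}
\title{Degree sequences of maps on non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vertex degrees and the face degrees of a map on a closed surface have the same even sum and satisfy Euler's formula. Boros, Gurvich, Milani\v{c} and Vi\v{c}i\v{c} conjectured that there is no further restriction when the Euler characteristic is non-positive. We prove this for all but finitely many values of the Euler characteristic, and we show that the surface can be taken non-orientable. The degrees are arbitrary positive integers, and the number of edges is not bounded in terms of the genus. We also solve, in large genus, the non-orientable analogue of the Hurwitz existence problem for hypermaps with bounded degrees. The proofs combine weighted graphs of small genus, hyperbolic surgery, and the recent solution of the Hurwitz problem in prime degree.
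\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
It is an old problem to decide which collections of polygons can be glued into a given surface with prescribed numbers of corners at the vertices. Euler's formula is an obvious constraint. We show that it is the only one on every non-orientable surface of large genus.

\subsection{The degrees of a map}
A \DEF{map} is a cellular embedding of a finite connected graph in a closed surface. Loops and multiple edges are allowed. The degree of a vertex or face is its number of corners.

A \DEF{datum} is a pair $D=(V,F)$ of finite lists of positive integers with the same even sum $2E$. Put $\chi(D)=|V|+|F|-E$. A map \DEF{realizes} $D$ if $V$ and $F$ are its vertex and face degrees. Its surface then has Euler characteristic $\chi(D)$.

Boros, Gurvich, Milani\v{c} and Vi\v{c}i\v{c} found infinite families of non-realizable data with $\chi=2$ and with $\chi=1$, and proposed the following.

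\begin{conjecture}[\cite{BGMV}]\label{conj}
Every datum with $\chi(D)\le 0$ is realized by a map.
\end{conjecture}

\subsection{Earlier work}
The subject starts with Eberhard's theorem \cite{Eb}. It was extended to polyhedral maps on orientable surfaces by Jendrol' and Jucovi\v{c} \cite{JJ}; see also \cite{DGMS,Man}. In these results the number of hexagons, or of some other filling faces, is left free. Edmonds, Ewing and Kulkarni \cite{EEK} solved the problem with nothing left free, on all closed surfaces, when each of the two lists is constant.

On orientable surfaces the question is a case of the Hurwitz existence problem for branched covers of the sphere \cite{EKS}. There are subtle obstructions in low genus: no triangulation of the torus has degrees $5,6,\dots,6,7$, see \cite{IKRSS}. Song, Wen and Zhang \cite{SWZ} have recently solved the Hurwitz problem in prime degree. Their theorem does not apply directly to maps, whose covers have even degree.

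A non-orientable map is not a branched cover of the sphere, so the Hurwitz problem says nothing about data with odd $\chi$. Maps on all surfaces can be counted with zonal polynomials \cite{GJ}, but the formula does not show which counts are non-zero. Non-orientable regular hypermaps of every hyperbolic type are constructed in \cite{JMS}.

\subsection{Main results}
\begin{theorem}\label{thm:main}
There is an absolute constant $g_0$ such that every datum $D$ with $\chi(D)\le 2-g_0$ is realized by a map on the non-orientable surface of genus $2-\chi(D)$.
\end{theorem}

\begin{corollary}
Conjecture \ref{conj} holds for all but finitely many values of $\chi$.
\end{corollary}

A \DEF{passport} of degree $d$ is a triple $J$ of partitions of $d$, and $\chi(J)$ is its total number of parts minus $d$. Passports are to hypermaps what data are to maps; see Section \ref{sec:pre}.

\begin{theorem}\label{thm:bounded}
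For every $\Delta$ there is $g(\Delta)$ such that every passport $J$ with parts at most $\Delta$ and $\chi(J)\le 2-g(\Delta)$ is realized by a non-orientable hypermap.
\end{theorem}

\begin{remark}
The difficult data are those with many more edges than $|\chi|$. For them almost all of the map must be built without spending any genus. We do not compute $g_0$, and Conjecture \ref{conj} remains open for $2-g_0<\chi\le0$. We also do not show that $g(\Delta)$ is bounded.
\end{remark}

\subsection{Organization of this paper}
Section \ref{sec:pre} collects three surgeries and the results that we quote. Theorem \ref{thm:bounded} is proved in Section \ref{sec:bounded}. Section \ref{sec:large} realizes large faces on spheres and on surfaces with $\chi=0$, up to a bounded error. In Section \ref{sec:main} one very large face absorbs all errors, which proves Theorem \ref{thm:main}.

\section{Maps, hypermaps and surgeries}\label{sec:pre}
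\subsection{Flags}
A \DEF{hypermap} of degree $d$ is a set of $2d$ flags with three fixed-point-free involutions $\sigma_0,\sigma_1,\sigma_2$ generating a transitive group. A \DEF{cell} of colour $i$ is an orbit of the two involutions other than $\sigma_i$. Its degree is half its size. The degrees of the cells form the passport.

Regard the flags as triangles glued by the $\sigma_i$. This gives a closed surface in which the cells are the vertices of the triangulation. It is orientable exactly when the graph of the three involutions on the flags is bipartite.

A map is a hypermap whose cells of colour $1$, the edges, all have degree $2$. The cells of colours $0$ and $2$ are its vertices and faces, and exchanging these colours gives the dual map. A corner is a $\sigma_1$-pair, and a side of an edge is a $\sigma_0$-pair. For maps, ``cell'' will mean vertex or face.

\subsection{Three surgeries}
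When distinct cells are merged below, their degrees add up. All other degrees are unchanged, and nothing becomes disconnected.

\begin{lemma}\label{lem:surgery}
Consider a disjoint union of maps.
\begin{enumerate}[(1)]
\item \DEF{Corner switch.} Take corners at vertices $v,v'$ in faces $f,f'$, with $(v,f)\ne(v',f')$. They can be re-paired so that $v,v'$ form one vertex and $f,f'$ form one face.
\item \DEF{Edge switch.} Take an edge between faces $f,s$ and an edge between faces $f',s'$, with $\{f,f'\}\cap\{s,s'\}=\emptyset$ and $(f,s)\neq(f',s')$. They can be reconnected so that $f,f'$ form one face and $s,s'$ form one face. Both new edges separate these two faces.
\item \DEF{Twist.} An edge between distinct faces can be twisted so that these faces merge. The component containing it is then non-orientable.
\end{enumerate}
\end{lemma}
\begin{proof}
A cell is a cycle along which two involutions alternate. Two pairs of an involution can be re-paired in two other ways. If the pairs lie on different cycles, both ways merge the cycles. If they lie on one cycle, one of the two ways keeps it a single cycle.

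For (1), apply this to the two $\sigma_1$-pairs. For (2), apply it to the $\sigma_0$-pairs in $f$ and $f'$, and re-pair their images under $\sigma_2$ accordingly. In both cases at most one of the two mergers restricts the choice.

For (3), replace the $\sigma_0$-pairs $\{a,b\},\{\sigma_2a,\sigma_2b\}$ by $\{a,\sigma_2b\},\{\sigma_2a,b\}$. The rest of the old face joins $a$ to $b$ by a path of odd length, while $a,\sigma_2b,b$ is now a path of length $2$.
\end{proof}

\subsection{Quoted results}
\begin{theorem}[{\cite[Theorem 1.1]{SWZ}}]\label{thm:SWZ}
Every passport of prime degree with even $\chi\le2$, none of whose partitions consists only of ones, is realized by an orientable hypermap.
\end{theorem}
We use it only when $\chi\le0$, where the condition on ones is automatic.

\begin{theorem}[\cite{Hus,EKS}]\label{thm:Hus}
Every even permutation of $M$ letters is a commutator $[x,y]$ with $x$ an $M$-cycle. Hence, over a compact orientable surface of positive genus, any monodromies around branch points and boundary circles whose product is even are realized by a connected cover.
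\end{theorem}

\begin{theorem}[\cite{Scott}]\label{thm:Scott}
Let $\Gamma$ be a finitely generated subgroup of a cocompact Fuchsian group. Every compact suborbifold of $\HH/\Gamma$ embeds in $\HH/G$ for some finite-index subgroup $G\supset\Gamma$.
\end{theorem}

\begin{theorem}[\cite{Has}]\label{thm:primes}
Every large odd integer $n$ is a sum of three primes of size $n/3+o(n)$.
\end{theorem}

\section{Hypermaps with bounded degrees}\label{sec:bounded}
This section proves Theorem \ref{thm:bounded}. The bulk of the passport is realized by covers of hypermaps of prime degree. The bounded remainder is realized by a branched cover of a fixed orbifold. The pieces are joined along geodesics, in the spirit of the composition of coset diagrams \cite{Con}.

\subsection{Seams}
Fix $p_0,p_1,p_2$ with $\kappa=1-\sum 1/p_i>0$, and let $L=\operatorname{lcm}(p_0,p_1,p_2)$. Call a cell or part of colour $i$ \DEF{regular} if it equals $p_i$. Let $\Pi$ be the passport of degree $L$ with regular parts only. Passports are added by taking unions of parts. Every passport with only regular parts is a multiple of $\Pi$.

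Let $W$ be the reflection group of the hyperbolic triangle with angles $\pi/p_i$, and $W^+$ its orientation-preserving subgroup. Make every flag isometric to this triangle. A cell of colour $i$ and degree $a$ then has cone angle $2\pi a/p_i$.

A \DEF{seam} is a two-sided simple closed geodesic avoiding the cone points. Its \DEF{type} is its holonomy, a hyperbolic element of $W^+$ up to conjugacy. Seams of the same type have isomorphic tiled collars. So two surfaces can be \DEF{joined} by cutting along such seams and regluing crosswise. Passports add under joining. The result is connected if one of the seams is non-separating, and it again has a seam of that type.

\begin{lemma}\label{lem:connector}
For any hyperbolic $g_1,\dots,g_k\in W^+$ there is an orientable hypermap $Y$, with regular cells only, having disjoint seams of these types whose union is non-separating.
\end{lemma}
\begin{proof}
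Add one more hyperbolic element $g_{k+1}$. For each $i$ choose $h_i\in W^+$ whose axis crosses that of $g_i$. Some fundamental strip of $g_i$ contains both endpoints of $h_i$. By ping-pong, $\langle g_i,h_i^m\rangle$ is for large $m$ a Schottky group uniformizing a one-holed torus, on which $g_i$ is simple and non-separating.

Conjugate these groups in $W^+$ so that their ping-pong domains lie in disjoint half-planes. They then generate a Schottky group whose convex core contains the $k+1$ tori disjointly. By Theorem \ref{thm:Scott} the core embeds in a closed orbifold $Y_0$.

Collapse each of the first $k$ tori to a point. The resulting orbifold has positive genus, so it has a finite cover which is a surface. Pull this cover back to $Y_0$. We get a smooth surface $Y$ to which the $k$ tori lift homeomorphically.
\end{proof}

\subsection{Absorbing a bounded passport}
\begin{proposition}\label{prop:absorb}
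Fix a passport $J$, possibly empty, and finitely many types. Let $T_1,\dots,T_k$, $k\le 3$, be the passports of hypermaps each having a seam of one of these types. Then $J+\sum T_j+N\Pi$ is realized by a non-orientable hypermap for all $N\ge N_0$, where $N_0$ depends only on $J$ and the types.
\end{proposition}
\begin{proof}
\textbf{(Step 1).} Realizing $J$ with some regular parts.

Take a large prime $n\equiv1\pmod{2L}$. The passport of degree $n$ with one part $1$ in each colour, and regular parts otherwise, has even $\chi=2-\kappa(n-1)\le 0$. By Theorem \ref{thm:SWZ} it is realized by an orientable $S$ of positive genus, with three cone points of angles $2\pi/p_i$.

A shortest loop which is non-zero in $H_1(S;\ZZ/2)$ is simple and avoids the cone points, so it is a seam. The centralizer of a reflection in $W$ acts cocompactly on its mirror, so there is also a type whose axis is a mirror. Let $Y$ be given by Lemma \ref{lem:connector} for these two types and a third one. Join $Y$ to $S$ to get $S'$. Cut $S'$ along the mirror seam, obtaining two boundary circles $\partial_1,\partial_2$.

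Choose $M\ge2$ with $M>\deg J$ and $M\equiv\deg J\pmod L$. Take a connected cover of degree $M$ of the cut surface with the following monodromies.
\begin{itemize}
\item Over the cone point of colour $i$: the $i$-th partition of $J$, completed by parts $p_i$.
\item Over $\partial_1$: a transposition.
\item Over $\partial_2$: the identity or a transposition, as Theorem \ref{thm:Hus} requires.
\end{itemize}
The boundary runs along mirrors. Hence boundary points with the same image on the mirror seam can be identified without creating cone points. Glue each circle of degree $2$ to itself by its deck involution, and glue the even number of circles of degree $1$ in pairs.

This gives a hypermap $X_J$ containing a M\"obius band. Its passport is $J$ plus a multiple of $\Pi$. A lift of the third seam of $Y$ is a seam of $X_J$, and it can be taken disjoint from the M\"obius band.

\textbf{(Step 2).} Realizing multiples of $\Pi$.

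With $J$ empty and $M=L$, Step 1 realizes $(n+y)\Pi$, where $y=\deg Y$. Joining a second copy of $Y$ to $S'$ realizes $(n+2y)\Pi$. The ideal generated by $n+y$ and $n+2y$ contains $n$. Using two different primes $n$, we get four hypermaps with passports $m_i\Pi$ and $\gcd(m_1,\dots,m_4)=1$. They are smooth closed hyperbolic surfaces, so each has a non-separating seam.

\textbf{(Step 3).} Joining the pieces.

Apply Lemma \ref{lem:connector} to the types of all these seams, repeating each given type three times. Join to the resulting surface $X_J$, the $k$ given hypermaps, and any numbers of copies of the four hypermaps of Step 2. Every large integer is a non-negative combination of the $m_i$.
\end{proof}

\subsection{Creating a seam}
A large hypermap of small genus need not have a short seam. We create one at bounded cost.

\begin{lemma}\label{lem:slit}
Fix $\varepsilon>0$. Let an orientable hypermap of large degree $d$ have passport $T$, cone angles at most $2\pi$, and at least $\varepsilon d$ non-regular cells. Then for some bounded $N$ the passport $T+N\Pi$ is realized with a seam whose type belongs to a fixed finite set.
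\end{lemma}
\begin{proof}
Let $\ell$ be a large constant. A ball of radius $\ell$ contains a bounded number of cells. Cut a spanning tree of the flags into connected pieces of size between $t$ and $O(t)$. Some piece meets at least $\varepsilon t/2$ non-regular cells. For a large constant $t$ we thus find non-regular cells $u,v$ at a bounded distance greater than $\ell$. A shortest path $\gamma$ between them is simple and has no cone point in its interior.

Develop $\gamma$ into a segment between two vertices of the tiling of $\HH$. There are finitely many possibilities modulo $W^+$. Since $\ell$ is large, the stabilizers of the endpoints in $W^+$ generate their free product, by ping-pong, and the segment embeds in the quotient. Add a one-holed torus group as a further free factor, away from the segment.

Theorem \ref{thm:Scott} gives a closed orbifold $S_1$ of positive genus containing a copy of $\gamma$ and a seam disjoint from it. The ends $u^*,v^*$ of the copy are cone points of the full orders $p_u,p_v$ belonging to the colours of $u,v$.

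Let $a_u,a_v$ be the degrees of $u,v$. Take a cover $X$ of $S_1$ of degree $2L$ with profile $(p_u-a_u,a_u,p_u,\dots,p_u)$ over $u^*$ and the analogous profile over $v^*$. Over any other cone point, let all local degrees equal its order. Exactly two local monodromies are odd, so Theorem \ref{thm:Hus} applies. Choose the cycles of lengths $p_u-a_u$ and $p_v-a_v$ to share a letter, so that a lift of $\gamma$ joins the corresponding points.

Slit the given hypermap along $\gamma$, slit $X$ along this lift, and reglue crosswise. The cells $u,v$ become regular, while $X$ supplies new cells of degrees $a_u,a_v$. So only regular parts have been added. The seam of $S_1$ lifts to $X$ away from the slit, and there are finitely many choices of $X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bounded}}
Suppose that $D_n$ is a sequence of counterexamples with parts at most $\Delta$ and $\chi(D_n)\to-\infty$. In this proof $O(1)$ means bounded along the sequence. We may assume that the multiplicity of each part in each colour is constant or tends to infinity. Let $p_i$ be the largest part of colour $i$ of the second kind. Then $\chi(D_n)\ge-\kappa\deg D_n-O(1)$, so $\kappa>0$.

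Remove the parts of constant multiplicity. The three sums now differ by $O(1)$, and we define $\chi$ using their mean. Next remove as many copies of $\Pi$ as possible while keeping $\chi\le-C$, where $C$ is a large constant. The number of copies tends to infinity. Call the remainder $D'$, and its largest sum $d'$.

For some $\varepsilon>0$, at least $\varepsilon d'-O(1)$ parts of $D'$ are non-regular. This is clear if some colour has fewer than $L$ regular parts. Otherwise $\chi(D')=O(1)$ by maximality, and we use
\[
\chi(D')=\sum_{i}\ \sum_{\text{parts $a$ of colour $i$}}\Bigl(1-\frac a{p_i}\Bigr)-\kappa d'+O(1).
\]

If $d'$ is bounded along a subsequence, Proposition \ref{prop:absorb} with $k=0$ gives a contradiction. So let $d'\to\infty$ and put $M=2L$. By Theorem \ref{thm:primes}, write the least odd integer $d''\ge d'/M$ as a sum of nearly equal primes $P_1,P_2,P_3$.

For each $j$ form a passport of degree $P_j$ as follows. A part of multiplicity $m$ in $D'$ is taken $\lfloor mP_j/(Md'')\rfloor$ times. Each partition is completed by $O(1)$ marked parts $1$. This passport has $\chi\le-\Delta$ if $C$ is large. If $\chi$ is odd, some part is even; replace it by marked ones.

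Theorem \ref{thm:SWZ} realizes this passport on an orientable surface of positive genus. By Theorem \ref{thm:Hus}, take a cover of degree $M$ branched only over the marked cells, making all their preimages regular. Each local monodromy is even, since $M/p_i$ is even. Let $T_j$ be the passport of the cover. Then
\[
D_n=J+T_1+T_2+T_3+N\Pi,\qquad N\to\infty,
\]
with $J$ a bounded passport; here the $O(1)$ surplus regular parts of the $T_j$ are charged to the removed copies of $\Pi$. Each $T_j$ satisfies the hypothesis of Lemma \ref{lem:slit}, with a smaller $\varepsilon$. By that lemma and Proposition \ref{prop:absorb}, $D_n$ is realized non-orientably for large $n$. This is a contradiction. \qed

\section{Large faces on surfaces of small genus}\label{sec:large}
We now return to maps. This section realizes arbitrarily many large faces, of arbitrary degrees, while spending only bounded genus.

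\subsection{Approximations and basic pairs}
\noindent\textbf{Convention.} From now on $O(1)$ denotes an absolute constant. A vertex degree is \DEF{large} if it is at least $K_1=200$. A face degree is \DEF{large} if it is at least $K_2$, an absolute constant $\ge K_1$ fixed in Section \ref{ssec:one}. Other degrees are \DEF{small}. For any pair of lists $P=(V,F)$ we put $\chi(P)=|V|+|F|-\frac14(\sum V+\sum F)$.

Consider a disjoint union of maps in which every cell is either assigned to an entry of the corresponding list or declared \DEF{spare}. We use the following terms.
\begin{itemize}
\item The \DEF{deficit} of an entry is the entry minus the total degree of its cells. An entry is \DEF{finished} if it has one cell and deficit $0$.
\item A cell is \DEF{open} if it is assigned to an unfinished entry, or is a spare vertex of degree at most $2$.
\item A face is \DEF{expendable} if it is spare, or is the cell of a finished small entry.
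\item A \DEF{contact} of a face is an edge separating it from an expendable face. A \DEF{contact} of a vertex is one of its corners in an expendable face.
\end{itemize}

\begin{definition}\label{def:approx}
Such a union is an \DEF{approximation} of $P$ if the following hold.
\begin{enumerate}[(a)]
\item Unfinished entries have positive deficits, with sum $O(1)$.
\item There are $O(1)$ open or spare cells. Spare faces have degree $O(1)$, and spare vertices have degree at most $3$.
\item Every open cell and every spare vertex has a contact. Every spare face occurs in a contact of an open cell. Every component contains an open cell.
\end{enumerate}
\end{definition}

A \DEF{class} $\mathcal Q$ is either a single small vertex degree $q\ge3$ or the set of all large vertex degrees. Call $(\mathcal Q,c)$ \DEF{spherical} if $c\le2$, or if $\mathcal Q=\{q\}$ and $1/q+1/c>1/2$. A pair of lists is \DEF{basic} if its sums differ by $O(1)$, its $\chi$ is $O(1)$, and it has one of two types.
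\begin{enumerate}[(A)]
\item The vertices lie in $\mathcal Q$, the faces are large or equal to $c$, and $(\mathcal Q,c)$ is spherical.
\item The faces are large, and the vertices lie in $\mathcal Q$ or equal $c\in\{1,2\}$.
\end{enumerate}
Let $q$ run over the entries in $\mathcal Q$ and $r$ over the large faces. Eliminating the number of entries $c$ by the equality of the sums, we get, up to $O(1)$,
\begin{equation}\label{eq:chi}
\chi(P)=\begin{cases}
\sum_q\bigl(1+\frac qc-\frac q2\bigr)-\sum_r\bigl(\frac rc-1\bigr)&\text{in type (A)},\\[3pt]
\sum_r\bigl(1+\frac rc-\frac r2\bigr)-\sum_q\bigl(\frac qc-1\bigr)&\text{in type (B)}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:basic}
Let $P$ be basic, and choose at most two large entries in each list. After $O(1)$ entries of each small degree of its type are added, $P$ has an approximation in which the chosen entries are unfinished.
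\end{proposition}

The proof occupies the rest of this section. First lower the chosen entries by $60$, so that they will be unfinished. We shall realize the large entries up to a total error $O(1)$, using $O(1)$ maps with $\chi\in\{0,2\}$. Equation \eqref{eq:chi} and the equality of the sums hold for these maps too. So the numbers of small cells automatically agree with those in $P$ up to $O(1)$.

\subsection{Weighted rings}
We control degrees by weights on a path, and solve the resulting balance equations one edge at a time. Weighted trees are used in this way in \cite{Boc} and \cite[\S5.1]{LX}.

For a pair $(q,c)$ below, the \DEF{solid} is the map on the sphere with vertex degrees $q$ and face degrees $c$. It is a Platonic solid if $c\ge3$, and consists of $q$ parallel edges if $c=2$.

\begin{lemma}\label{lem:ring}
Let $(q,c)$ be one of $(3,3),(3,4),(3,5),(4,3),(5,3),(3,2),(6,2)$. Let $r\ge7$, or $r\geq3$ in the last case. Let $12\mid N$, and let $t_i\ge0$ be integers for $i\in\ZZ/N$. There is a $q$-regular map with $\chi=0$ having faces $f_i$ of degree
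\[
r+c\,(t_{i-1}+t_i),\qquad i\in\ZZ/N,
\]
all other faces being $c$-gons. If $t_i\ge1$ for all odd $i$, every $f_i$ borders a $c$-gon. For $(3,2)$ the graph has a perfect matching, and for $(6,2)$ it has a Hamiltonian path.
\end{lemma}
We call such a map a \DEF{ring}.
\begin{proof}
Switching an edge between distinct faces with an edge of a new copy of the solid is called inserting a \DEF{filler}. This preserves $\chi$ and adds $c$ to both faces. They still share an edge, and both now border $c$-gons of the filler.

\textbf{Case 1.} $(q,c)\ne(3,3),(3,2)$. The solid has a rotation of order $c$ about the centres of two opposite faces. Let $B_k$ be the $k$-fold cyclic cover of the quotient, branched at these two points. It is a $q$-regular sphere with a north face and a south face of degree $k$, and $c$-gons otherwise.

For $k\ge r-c$ we can choose an edge of the north face and an edge of the south face that border two different $c$-gons. (For the cube this needs $k\ge2$, which holds.) Arrange the spheres $B_{r-c+ct_{2j}}$ in a cycle. Switch the north edge of each with the south edge of the next, merging each polar face with a $c$-gon of the neighbouring sphere. The south and north faces of the $j$-th sphere become $f_{2j}$ and $f_{2j+1}$. Insert $t_{2j+1}$ fillers in series on one edge between $f_{2j+1}$ and $f_{2j+2}$. There are as many switches between spheres as spheres, so $\chi=0$.

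For $(6,2)$, $B_k$ is a $k$-cycle with tripled edges. Choose its north and south edges in the same triple, with ends $u,u'$. A path entering at one of $u,u'$ can visit the whole cycle and leave at the other. Put the fillers on the connecting edges used by this path. This gives the Hamiltonian path.

\textbf{Case 2.} $(q,c)=(3,3)$ or $(3,2)$. Triangulate $\ZZ^2$ by edges in the directions $(1,0),(0,1),(1,1)$, and divide by the kernel of $(x,y)\mapsto x+y\bmod N$. This torus has vertex set $\ZZ/N$, two edges $\{i,i+1\}$, and two triangles $\{i,i+1,i+2\}$ for each $i$. Its dual is cubic, with hexagons $f_i$, and $f_i$ borders $f_{i+1}$. Write $r=6+j+cu$ with $0\le j<c$.

If $c=3$, truncate $j$ of the two vertices shared by $f_{3m},f_{3m+1},f_{3m+2}$, for every $m$. If $c=2$ and $j=1$, flip one edge $\{4m+1,4m+2\}$ of the triangulation for every $m$. The faces $f_{4m},\dots,f_{4m+3}$ get degrees $7,5,5,7$. Insert a filler between the two pentagons, which are still adjacent.

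Now all $f_i$ have degree $6+j$. Insert $t_i$ fillers between $f_i$ and $f_{i+1}$, and $u$ more when $i$ is odd. Every edge separates distinct faces, so the graph has no bridge. Petersen's theorem gives a perfect matching.
\end{proof}

\begin{corollary}\label{cor:rings}
For each of these pairs $(q,c)$, any list of face degrees at least $140$ is realized up to total deficit $O(1)$ by $O(1)$ rings, with $O(1)$ open faces. Every ring has an open face, and every assigned face borders a $c$-gon. The deficit of an unfinished entry exceeds its number of cells.
\end{corollary}
\begin{proof}
Treat each residue class modulo $c$ separately. Adding $1$ to all odd weights in Lemma \ref{lem:ring}, we obtain rings with degrees $\rho+c(t_{i-1}+t_i)$ for some $\rho\le16$ in this class. In them every $f_i$ borders a $c$-gon.

Leave out at most $11$ entries, so that the remaining number $N$ is divisible by $12$. Sort these as $r_1\le\dots\le r_N$, and lower $r_1$ by $60$. Put $t_0=t_N=0$ and
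\[
t_i=(r_i-\rho)/c-t_{i-1}\qquad(1\le i<N).
\]
Inductively $0\le t_i\le(r_i-\rho)/c$. So $f_i$ has degree $r_i$ for $i<N$, and $f_N$ has degree at most $r_N$, congruent to $r_N$ modulo $c$.

Suppose that $r_N$, or an entry left out, still has a deficit $\delta\ge12\rho+20$. Assign to it all twelve faces $f_i$ of a further ring with $t_1=t$ and the other weights zero. Their total degree is $12\rho+2ct$. Choose $t$ so that the remaining deficit lies in $[20,20+2c)$.
\end{proof}

This proves Proposition \ref{prop:basic} when $c\ge3$.

\subsection{The case $c=2$}
In type (A) with $\mathcal Q=\{q\}$, use Corollary \ref{cor:rings} for $(3,2)$. Then add $q-3$ parallel edges, bounding digons, to each edge of a perfect matching.

The other cases rest on one construction. In type (A) with $\mathcal Q$ large, let $Q$ be the vertex list and $R$ the list of large faces. In type (B), let $Q$ be the face list and $R$ the list of vertices in $\mathcal Q$. By \eqref{eq:chi},
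\[
|Q|=\sum_{r\in R}(r/2-1)+O(1).
\]
Realize $R$ by the faces of $(6,2)$-rings. Use Corollary \ref{cor:rings} if $R$ is large, and Lemma \ref{lem:ring} with zero weights if $R$ is constant and small. A map with $\chi=0$ has $\sum_f(\deg f/2-1)$ vertices. So, after omitting or lowering entries of $R$ by a total $O(1)$, we may assume that the rings have between $|Q|-O(1)$ and $|Q|$ vertices. Any entry lowered here is lowered by at least $60$.

Replace every edge by six parallel edges, so that all degrees are $36$. Distribute entries of $Q$ to the vertices, in increasing order $q_1\le\dots\le q_n$ along each Hamiltonian path, and lower $q_1$ by $1$. Put $w_0=0$, and add
\[
w_i=q_i-36-w_{i-1}\ge0\qquad(1\le i<n)
\]
parallel edges to the $i$-th edge of the path. The first $n-1$ vertices get degrees $q_1,\dots,q_{n-1}$, and the last gets degree at most $q_n$. If a last entry or an unused entry has deficit at least $13$, assign to it both vertices of a sphere of at least six parallel edges, leaving deficit $1$ or $2$.

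Every component has an open vertex, and every assigned cell meets a digon. This settles type (A).

For type (B) take the duals. The bundles of parallel edges become paths with at least five bivalent vertices. To give an open face a contact, double a middle edge of a path on its boundary. To give an open vertex a contact, double an edge at that vertex; its deficit allows this, by Corollary \ref{cor:rings}. These operations can be done on disjoint sets of bivalent vertices, with one middle edge serving both faces along a path. The new digons and the bivalent vertices that have become trivalent are declared spare.

\subsection{The case $c=1$ with $\mathcal Q=\{q\}$}\label{ssec:one}
Unused half-edges can be \DEF{capped} in the plane as follows. In type (B), attach a leaf. In type (A) with $q$ odd, attach a new vertex carrying $(q-1)/2$ loops that bound monogons. In type (A) with $q$ even, join the half-edges at a vertex in pairs, by loops that bound monogons.

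Order the large faces $r_1,\dots,r_n$ with the chosen ones first and last. Draw concentric cycles $C_0,\dots,C_n$ of lengths $k_i\ge2$. Join $C_{i-1}$ to $C_i$ by a path with $t_i$ interior vertices. Attach a spare leaf inside $C_0$ and another outside $C_n$.

On each cycle, let the inward and outward connections start at the same vertex in type (A) with $q$ even, and at different vertices otherwise. Bring every vertex of the cycles and paths to degree $q$ by caps, placing those of $C_i$ on its inner side. The face between $C_{i-1}$ and $C_i$ has degree
\[
k_{i-1}+\varphi(k_i)+p\,t_i ,
\]
where the function $\varphi$ and the integer $p>0$ depend only on $q$ and the type.

Put $k_n=2$. For $i=n,\dots,1$, choose $k_{i-1}\in[2,p+1]$ so that $p$ divides $r_i-k_{i-1}-\varphi(k_i)$. Fix $K_2$ so large that this number is non-negative for all $q<K_1$ and $r_i\ge K_2-60$. It determines $t_i$.

The innermost and outermost faces are declared spare. They contain the spare leaves, and they give contacts to the first and last large faces.

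\subsection{The case $c=1$ with $\mathcal Q$ large}
A \DEF{cherry} is a pair of leaves attached to one vertex inside one face. We say that it belongs to this vertex and to this face.

\begin{lemma}\label{lem:pool}
Let $Q,R$ be lists with entries at least $140$ and
\begin{equation}\label{eq:pool}
\sum_{q\in Q}(q-1)=\sum_{r\in R}(r/2+1)+O(1).
\end{equation}
There are at most two plane maps whose faces are assigned to $R$, and whose vertices are leaves or are assigned to $Q$, satisfying (a) and (b) of Definition \ref{def:approx} for $Q$ and $R$. Each map has an open cell, and every assigned cell has a cherry.
\end{lemma}
\begin{proof}
The unused units of the entry of a vertex are called its \DEF{stems}. Assume for now that $|Q|\ge2$. We treat the even entries of $R$ first, then the odd ones.

Between two entries we have a plane map whose inner faces are finished and whose outer face has degree $s\le35$. Only two vertices $a,b$ have stems, at least two each, and they are joined by an edge on the outer face. We always name them so that their numbers of stems satisfy $\alpha\le\beta$. Start with one edge and a cherry at each end, so $s=10$.

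\textbf{(Step 1).} Growing the outer face.

An \DEF{advance} turns all stems of $a$ into leaves, joins a new vertex $a'$ to $b$ in the corner next to the edge $ab$, and gives $a'$ a cherry. The current pair becomes $\{b,a'\}$. This adds $\alpha+3$ pendant edges, each of which raises the outer degree by $2$.

To \DEF{grow} the outer face to a degree $\ell\ge138$ with $\ell\equiv s\pmod2$, let $N$ be the number of pendant edges still missing. Initially $N\ge51$. Advance as long as $\alpha\le2$ or $\alpha+\beta<N+20$.

An advance never overshoots. Indeed, $\alpha\le2$ can occur only at the first advance, or at the second after a first one that added at most $6$ edges. If $\alpha+\beta<N+20$, then $N\ge26$, because either no advance has been made or $\beta\ge137$. Hence $\alpha+3\le N$.

When the advances end, $\alpha\ge3$ and $\alpha+\beta\ge N+20$. Add the remaining $N$ edges as leaves at $a$ and $b$, keeping at least three stems at each.

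\textbf{(Step 2).} Closing a face of degree $r$.

If $r\equiv s\pmod2$, grow to degree $r$ and add a second edge $ab$ alongside the first. This encloses a face of degree $r$ and leaves an outer digon.

Otherwise $r$ is odd and $s\in\{2,10\}$. If $\beta\ge r/2+10$, add a loop at $b$ enclosing $(r-1)/2$ leaves. This makes a face of degree $r$ and raises $s$ by $1$.

If $\beta<r/2+10$, grow to degree $r+1$. Suppose that this involves an advance, and let $a_0,b_0,a'$ be the three vertices of the last one. Place the leaves so that $a_0b_0a'$ is a path along the outer face. Move one of the new leaves of $a_0$ to the current pair, and use the freed stem for an edge $a_0a'$ that leaves the triangle $a_0b_0a'$ outside. The enclosed face has degree $r$.

If no advance is involved, then $\alpha\le\beta\le N+14$. Make an advance anyway and close in the same way. The leaves of $a_0$ for which there is no room, at most $16$, go into the new outer face. Its degree is odd and at most $35$.

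In each case the required state is restored. Each finished face contains a cherry, since it contains a new vertex or many leaves attached to at most two vertices.

\textbf{(Step 3).} Stopping.

For the last entry $r$, only grow the outer face to degree $r-1$ or $r-2$, and assign it to $r$. A plane map satisfies \eqref{eq:pool} with its own degrees. So if this step is completed, only $O(1)$ units of $Q$ are unused.

The process may stop earlier, because a new vertex is needed and $Q$ is exhausted. Then add $\min(N-1,\alpha+\beta)$ leaves, taking them from $a$ first, and assign the outer face to the current entry. Now $a$ has $O(1)$ stems. If $b$ also has $O(1)$ stems, we are done by \eqref{eq:pool}. Otherwise the current entry has deficit $O(1)$, and the remaining entries $R'$ satisfy $\sum_{R'}(r/2+1)=\beta+O(1)$.

We realize $R'$ by a second map with one non-leaf vertex, assigned to the entry of $b$. This also covers the case $|Q|=1$. Omit or lower entries of $R'$ by a total $O(1)$, so that $\sum_{R'}(r/2+1)\le\beta$ and the number of odd entries is even, and positive if $|R'|\ge2$. There is then a plane tree with one node for each entry, of degree at most $3$ and of the same parity as the entry. Its dual has one vertex. Adding leaves brings the faces to the required degrees, and the vertex gets degree $\sum_{R'}(r/2+1)-1<\beta$.
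\end{proof}

In type (A), apply the lemma with $Q$ the large faces and $R$ the vertices, and take duals. Leaves become monogons, which provide all contacts.

In type (B), apply it with $Q$ the large vertices and $R$ the faces. For each open cell, replace one of its cherries by a loop bounding a spare monogon. The vertex keeps its degree, the face loses $3$, and both acquire a contact. In both types \eqref{eq:pool} is \eqref{eq:chi}. This completes the proof of Proposition \ref{prop:basic}. \qed

\section{Proof of the main theorem}\label{sec:main}
Two more pieces are needed. The first takes care of small faces. The second, the core, has a face to which all other pieces are attached.

\subsection{Small faces}
\begin{lemma}\label{lem:small}
Let the two sums of $P=(V,F)$ differ by $O(1)$, let all faces be small, and let $\chi(P)\le O(1)$. Then $P$ has an approximation in which any two chosen large vertices are unfinished.
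\end{lemma}
\begin{proof}
Lower the chosen entries by $1$. Let $d$ be the least odd integer exceeding both sums. If $d=O(1)$ there is nothing to build. Otherwise write $d=P_1+P_2+P_3$ by Theorem \ref{thm:primes}, and put $\theta_j=P_j/d$.

For $V=(q_i)$ consider the non-empty polytope of $x_{ij}\ge0$ with
\[
\sum_jx_{ij}=1,\qquad \sum_ix_{ij}=\theta_j|V|,\qquad \sum_ix_{ij}q_i=\theta_j\sum V .
\]
At an extreme point, at most four rows are not integral. Give the $j$-th piece the entries with $x_{ij}=1$. For each non-integral row, give it a cell of degree $\lfloor x_{ij}(q_i-1)\rfloor$ if this is positive. Split $F$ in the same way, omitting the non-integral rows. Complete both lists to sum $P_j$ by $O(1)$ spare entries $1$.

Together with the partition $(2,\dots,2,1)$, this gives a passport of degree $P_j$ with $\chi=\theta_j\chi(P)+O(1)\le O(1)$. Replace $O(1)$ faces by one spare face of the same total degree, so that $\chi$ is even and non-positive. Theorem \ref{thm:SWZ} realizes the passport as a map with one dangling half-edge.

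End this half-edge at a spare leaf, and declare the face containing it spare. Subdivide an edge of each spare face by a spare bivalent vertex, and declare the face on its other side spare too. All faces are expendable, so (c) of Definition \ref{def:approx} holds.
\end{proof}

\subsection{The core}
\begin{lemma}\label{lem:core}
Consider a datum whose faces are a \DEF{hub} $h$, some \DEF{short} faces of sum $\sigma$, and \DEF{long} faces of degree at least $50$. Suppose that all vertices have degree at least $3$, except for some \DEF{marked} ones of sum $\omega$, and that $h\ge50+10(\sigma+\omega)$. Then the datum is realized by a map in which the hub borders all short faces and one prescribed long face, and meets all marked vertices and one prescribed unmarked vertex.
\end{lemma}
\begin{proof}
Split each unmarked vertex into pieces of degree $3$, $4$ or $5$. Put the pieces in a row, vertex by vertex, starting with the prescribed vertex. Use the first $\sigma$ pieces to draw the short faces as disjoint cycles, each taking one corner from each of its pieces.

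List all other corners: first those of the marked vertices, then those of the pieces in order. Divide this list into intervals whose lengths are $h$, the prescribed long face, and the other long faces.

Consider a division point $x$ and a number $k\in\{6,7\}$. Some piece starts at a position $y$ with $k+1\le x-y\le k+5$. Draw a two-sided cycle through the $k$ consecutive pieces starting there. Distribute their other half-edges so that exactly $x-y$ of their corners lie on the left of the cycle. These pieces have at least $3k$ corners, and $k+5\le 2k-1$. So this is possible, and each side receives a free half-edge. The pieces used lie within $[x-12,x+28]$, so all the cycles are disjoint.

Each interval now corresponds to a \DEF{region} with the right number of corners. Its \DEF{nodes} are the vertices and pieces inside it, and the sides of cycles facing it. Choose the numbers $k$ from left to right so that every region but the last has an even number of free half-edges. Then so does the last.

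Every node has a free half-edge, and an interior piece has at least three. A long region has at most two nodes that are not interior pieces. The hub region has at most $\sigma+\omega+1$ such nodes, and it has at least $\sigma+\omega$ interior pieces by the bound on $h$. So a region with $n$ nodes has at least $2(n-1)$ free half-edges. These can be paired so as to connect its nodes.

Twist these new edges as long as one of them separates distinct faces. At the end each region is a single face. Consecutive pieces of the row share a face, so corner switches reassemble the vertices without changing the faces. The required incidences are clear from the order of the list.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We choose large absolute constants $B$, $H$ and $g_0$, in this order. No $O(1)$ depends on $H$ or $g_0$. If all entries of $D$ are at most $2H$, apply Theorem \ref{thm:bounded}. Otherwise, by duality, we may assume that some face has degree $Z>2H$.

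Replace $Z$ by two faces $H$ and $Z'=Z-H$, and set $H$ aside. The other entries form the \DEF{stock}. A large entry may be \DEF{cut} into a large portion that is used and a large portion that stays in stock. Both portions are then called cut, and $Z'$ counts as cut from the start. Each list of the stock will contain at most one cut entry, and we always use it first.

A small degree is \DEF{abundant} if it occurs at least $B$ times in the relevant list of the stock. The class of large vertices is abundant if it occurs at all.

\medskip
\textbf{(Step 1).} Using up the spherical material.

We shall remove $O(1)$ basic pairs. Hence the stock always has $\chi=\chi(D)+O(H)$, and its vertex sum exceeds its face sum by $H+O(1)$. If $m$ is the sum of its vertex degrees that are at least $3$, then its $\chi$ is at least $-m/2-O(H)$. For large $g_0$ it follows that $m\ge2H$, and that some class $\mathcal Q$ is abundant.

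Suppose that the stock contains a large face. If a vertex degree $c\le2$ is abundant, choose type (B) with any abundant $\mathcal Q$. If some abundant $\mathcal Q$ and some abundant face degree $c$ form a spherical pair, choose type (A).

Build a pair $P$ of this type in increments of size $O(1)$, taken either from the large faces or from $\mathcal Q$, and cutting when necessary. The two lists contribute to \eqref{eq:chi} with opposite signs. We always extend the list whose sign is opposite to that of the current value, so $\chi(P)=O(1)$ throughout. Entries $c$ are added to keep the two sums equal up to $O(1)$. This is possible because, per unit of degree, each term of the positive sum in \eqref{eq:chi} is smaller than each term of the negative sum.

Stop when the list to be extended is exhausted, or when fewer than $B/2$ entries of a small degree in use remain. Apply Proposition \ref{prop:basic} to $P$, choosing its cut entries. For large $B$ the stock contains the $O(1)$ additional small entries required. Remove them and $P$ from the stock.

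Each such round exhausts the large faces or makes a class or a degree cease to be abundant. So there are $O(1)$ rounds. At the end, either no large face is left, or else no vertex degree $\le2$ is abundant and no abundant pair is spherical.

\medskip
\textbf{(Step 2).} The small faces.

Let $P$ consist of all small faces in stock, all vertices of degree at most $2$, and an initial portion of the other vertices that makes the sums equal up to $O(1)$. Such a portion exists. If large faces are left, there are only $O(1)$ vertices of degree at most $2$; if not, use $m\ge2H$.

If no large face is left, then $\chi(P)=\chi(D)+O(H)\le0$. Otherwise $P$ has sums $O(1)$, or all but $O(1)$ of its vertices and faces have degrees at least $q$ and $c$ respectively, for some $q,c$ with $1/q+1/c\le1/2$. In all cases $\chi(P)\le O(1)$. Apply Lemma \ref{lem:small} to $P$, choosing its cut entries, and remove $P$ from the stock.

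The stock now consists of large faces and of vertices of degree at least $3$. The latter have sum at least $H-O(1)$. Assign to them the $O(1)$ spare vertices created so far, going through the list in order with the cut entry first. An entry receives one spare vertex, and receives more as long as its deficit exceeds $3$.

\medskip
\textbf{(Step 3).} Building the core.

Let $X$ be the union of all the approximations. Regard each cell as assigned to the original entry from which its portion was cut. Call an original entry \DEF{divided} if it has a cell but is not finished, or if it is $Z'$. We have arranged the following.
\begin{itemize}
\item There are $O(1)$ divided entries, with $O(1)$ cells in all, and each of these cells has a contact.
\item Their deficits are positive. They are $O(1)$, except possibly for one vertex and one face; the exceptional face has a large deficit.
\item Apart from a total $O(1)$, the unused entries are large faces and vertices of degree at least $3$.
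\item Every component of $X$ contains a cell of a divided entry, and every spare face occurs in a contact of such a cell.
\end{itemize}

Choose $O(1)$ contacts of cells of divided entries, so that each such cell and each spare face occurs in one. Let $\Sigma$ be the set of expendable faces in these contacts.

Form a datum from all positive deficits, a new copy of each non-spare face in $\Sigma$, and a hub of degree $H-\sum_{s\in\Sigma}\deg s$. Both of its sums equal the sum of $D$ minus twice the number of edges of $X$. For large $H$, Lemma \ref{lem:core} applies, with all bounded deficits short or marked and the two exceptional deficits prescribed. In the resulting core, the cell of every divided entry borders or meets the hub.

\medskip
\textbf{(Step 4).} Assembling the map.

Treat the chosen contacts one at a time. For a contact of a face, switch its edge with an edge between the hub and the core face of the same entry. For a contact of a vertex, switch its corner with a corner of the hub at the core vertex of the same entry. If both mergers have already happened, do nothing. By Lemma \ref{lem:surgery}, the merged cell still borders or meets the hub, so the process can continue.

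At the end the map is connected. Every divided entry is a single cell of the correct degree. The faces of $\Sigma$ have been absorbed by the hub, which now has degree $H$, and the non-spare ones have been replaced by their copies in the core. So we have realized $D$ with $Z$ replaced by two adjacent faces $H$ and $Z'$.

Twist an edge between these two faces. The resulting map realizes $D$, and it is non-orientable by Lemma \ref{lem:surgery}(3). \qed

\end{document}
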